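\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Dis}{Dis}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\Br}{\mathsf{B}}
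\newcommand{\St}{\mathsf{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Standardization of proper pre-costratifying systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every directed finite family of bricks is the family of proper standard modules over a stratified ring, with the same category of filtered objects. This removes the existence of Ext-projective modules from the hypotheses of a theorem of Mendoza, Platzeck and Verdecchia. The ring can be taken complete, basic and semiperfect, and it is then unique. For modules over a finite dimensional algebra there is also a version without topology. In general the ring can be neither noetherian nor pseudocompact.
\end{abstract}

\section*{Introduction.}

The standardization method of V. Dlab and C.M. Ringel \cite{DR} turns a suitably ordered family of objects of an abelian category into the standard modules of a quasi-hereditary algebra. K. Erdmann and C. S\'aenz extended it to standardly stratified algebras \cite{ES}. In both cases the given objects have no self-extensions, and the Ext-projective objects needed by the method are built in finitely many steps.

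The proper standard modules of \cite{Dl} are bricks, that is, their endomorphism rings are division rings, but they may have self-extensions. The corresponding theorem is due to O. Mendoza, M.I. Platzeck and M. Verdecchia \cite[Theorem 4.3]{MPV1}. It concerns a \emph{proper costratifying system}. This consists of bricks $\Psi(1),\dots,\Psi(t)$ over an artin algebra with $\Hom(\Psi(i),\Psi(j))=0$ for $i<j$, together with indecomposable modules $Q(i)$ which are Ext-projective in the category $\F(\Psi)$ of $\Psi$-filtered modules and map onto $\Psi(i)$ with kernel filtered by $\Psi(1),\dots,\Psi(i)$. The theorem states that $\End(\bigoplus Q(i))$ is standardly stratified, and that $\F(\Psi)$ is equivalent to the category $\F(\oD)$ of modules filtered by the proper standard modules over the opposite algebra.

These hypotheses force $\Ext^1(\Psi(i),\Psi(j))=0$ for $i<j$. A family of bricks with both vanishing properties is called a \emph{proper pre-costratifying system} in \cite{MPV2}. It is shown there that the $Q(i)$ exist when the indecomposable modules in $\F(\Psi)$ have bounded length, and that they do not exist for a simple regular Kronecker module. The most general result we know is that of T. Adachi and M. Tsukamoto \cite{AT1}. They work in Hom-finite and Ext-finite extriangulated categories, let each $\Psi(i)$ be either a brick or an indecomposable without self-extensions, and impose a finiteness condition on iterated universal extensions. Their later dg version \cite{AT2} concerns objects without self-extensions.

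In this paper the existence of the $Q(i)$ is not assumed, and no finiteness condition replaces it. Our main result (Theorems \ref{main} and \ref{unique}) is the following.
\begin{quotation}
For every proper pre-costratifying system $\Psi$ in an exact category there is a complete basic semiperfect topological ring $\Gamma$, which is a limit of modules filtered by its proper standard modules, and an exact equivalence $\F(\Psi)\simeq\F({}_\Gamma\oD)$ sending $\Psi(i)$ to $\oD(i)$. The ring $\Gamma$ is unique, and every such ring occurs.
\end{quotation}
The proof also covers the mixed families of \cite{AT1} in exact categories. We do not treat extriangulated categories. For modules over a finite dimensional algebra we then remove the topology: $\F(\Psi)$ is equivalent to $\F({}_R\oD)$ for an ordinary ring $R$, standardly stratified by a chain of projective idempotent ideals with local strata (Theorem \ref{discrete}). The construction of $R$ is modelled on the right algebra of a bocs \cite{BuB}, which is used in \cite{KKO} and \cite{Go} for finite dimensional stratified algebras. The new point is a finite rank condition which makes it work in infinite dimension.

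When the bricks are pairwise Hom-orthogonal, $\F(\Psi)$ is a length category. It is then described by a pseudocompact ring, by Gabriel's theorem \cite{Ga} or by noncommutative deformation theory \cite{La,BB}. One would expect a pseudocompact ring in general, in the spirit of the stratified categories of \cite{BS}. We show that this is false, already for two modules over an algebra with radical square zero (Proposition \ref{nogo}).

Section 1 fixes the terminology. In Section 2 we construct the $Q(i)$ as pro-objects, and in Section 3 we prove the main result. Section 4 contains the version without topology. In Section 5 we determine when $\Gamma$ is an artin algebra and give the counterexample.

\section{Preliminaries}

Modules are left modules unless otherwise stated, and inverse limits are taken over directed sets. For an artin algebra $\Lambda$, $\modu(\Lambda)$ is the category of finitely generated modules. For a class $\mathcal X$ of objects, $\F(\mathcal X)$ consists of the objects having a finite filtration with factors in $\mathcal X$.

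We fix an essentially small abelian category $\A$. By the Gabriel--Quillen embedding, every essentially small exact category is an extension-closed subcategory of such an $\A$, so exact categories are covered. Let $\hA$ be the category of pro-objects of $\A$. We use the following facts, whose duals are in \cite[Sections 6.1, 8.6 and 15.3]{KS}.
\begin{itemize}
\item[(P1)] $\hA$ is the opposite of a Grothendieck category, so products and inverse limits are exact. It contains $\A$ as an exact full subcategory closed under extensions, and each of its objects is an inverse limit of objects of $\A$.
\item[(P2)] For $X\in\A$, the functors $\Hom(-,X)$ and $\Ext^1(-,X)$ turn inverse limits into direct limits. Hence they turn products into direct sums.
\item[(P3)] For a full additive subcategory $\W\subseteq\A$, the functor $\widehat\W\to\hA$ is fully faithful and preserves inverse limits. It is exact if $\W$ is closed under kernels and cokernels.
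\end{itemize}

\begin{defin}\label{system}
A \emph{mixed system} in $\A$ is a family $\Psi=\{\Psi(i)\}_{i=1}^t$ of non-zero objects, with a partition $\{1,\dots,t\}=\Br\sqcup\St$, satisfying the following conditions, where $E_i=\End(\Psi(i))$.
\begin{itemize}
\item[(a)] $\Hom(\Psi(i),\Psi(j))=0=\Ext^1(\Psi(i),\Psi(j))$ for $i<j$.
\item[(b)] If $i\in\Br$, then $E_i$ is a division ring.
\item[(c)] If $i\in\St$, then $E_i$ is local with nilpotent radical and $\Ext^1(\Psi(i),\Psi(i))=0$.
\end{itemize}
A \emph{proper pre-costratifying system} is a mixed system with $\St=\emptyset$.
\end{defin}

From now on $\Psi$ is a mixed system. Put $\F_i=\F(\{\Psi(j):j\le i\})$, $\F_{>i}=\F(\{\Psi(j):j>i\})$ and $\W_i=\F(\{\Psi(i)\})$. For $i\in\Br$, the category $\W_i$ is closed under kernels and cokernels, and is a length category whose only simple object is $\Psi(i)$ \cite[1.2]{Ri}. For $i\in\St$, it consists of the objects $\Psi(i)^n$. In both cases it is closed under direct summands.

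\begin{lemma}\label{graded}
Every $X\in\F(\Psi)$ has a unique filtration $0=X_{\le0}\subseteq\dots\subseteq X_{\le t}=X$ with $\gr_iX:=X_{\le i}/X_{\le i-1}\in\W_i$. Morphisms preserve it, the functors $\gr_i$ are exact, and $\F(\Psi)$ is closed under direct summands.
\end{lemma}

\begin{proof}
Both $\Hom$ and $\Ext^1$ vanish from $\F_i$ to $\F_{>i}$. The vanishing of $\Ext^1$ allows us to reorder any $\Psi$-filtration, as in \cite[Lemma 3.10]{MPV1}. The vanishing of $\Hom$ gives functoriality and uniqueness.

Let $0\to X\to Y\to Z\to0$ be exact in $\F(\Psi)$, and let $Y'$ be the preimage of $Z_{\le i}$. Then $Y'/X_{\le i}$ is a split extension of $Z_{\le i}$ by $X/X_{\le i}$. The preimage $Y''\subseteq Y$ of a complement of $X/X_{\le i}$ is an extension of $Z_{\le i}$ by $X_{\le i}$, and $Y/Y''\in\F_{>i}$. Hence $Y''=Y_{\le i}$. So $(-)_{\le i}$ is exact, and therefore so is $\gr_i$. Finally, an idempotent endomorphism of $X$ decomposes each $\gr_iX$, which gives the last assertion.
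\end{proof}

A \emph{complete ring} is a complete separated topological ring $\Gamma$ whose open left ideals form a base of neighbourhoods of zero. A module is \emph{discrete} if all its elements have open annihilators. Discrete modules form an abelian category $\Dis(\Gamma)$, in which we take filtrations and extensions.

Suppose that $\Gamma$ is also basic semiperfect, with radical $J$. Thus $1=e_1+\dots+e_t$ for orthogonal idempotents $e_i$, where the rings $e_i\Gamma e_i$ are local and the modules $P(i)=\Gamma e_i$ are pairwise non-isomorphic. We always write $\ep_i=e_1+\dots+e_i$. The \emph{standard} and \emph{proper standard} modules are
$$\Delta(i)=P(i)/\,\overline{\Gamma\ep_{i-1}\Gamma e_i},\qquad \oD(i)=P(i)/\,\overline{\Gamma\ep_iJe_i},$$
where the bars on the right denote closures. We set $\Xi(i)=\oD(i)$ for $i\in\Br$, and $\Xi(i)=\Delta(i)$ for $i\in\St$.

\begin{defin}\label{prostrat}
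The ring $\Gamma$ is \emph{pro-stratified} if the following conditions hold for all $i$.
\begin{itemize}
\item[(a)] $\Xi(i)$ is non-zero and discrete, and $\End(\Xi(i))$ has nilpotent radical.
\item[(b)] The open submodules $U\subseteq P(i)$ with $P(i)/U\in\F(\Xi)$ form a base of neighbourhoods of zero.
\end{itemize}
\end{defin}

For an artin algebra with the discrete topology, $\Delta(i)$ and $\oD(i)$ are the usual modules for the opposite order on $\{1,\dots,t\}$. If $\St=\emptyset$, the definition then says that ${}_\Gamma\Gamma\in\F(\oD)$. By \cite{Dl}, this means that $\Gamma^{op}$ is standardly stratified.

\section{Cofiltered objects and Ext-projectives.}

A \emph{cofiltration} of $M\in\hA$ is an inverse system $(M_\alpha)_{\alpha\le\sigma}$ indexed by ordinals, such that $M_0=0$, $M_\sigma=M$, each $M_{\alpha+1}\to M_\alpha$ is an epimorphism, and $M_\lambda=\varprojlim_{\alpha<\lambda}M_\alpha$ for limit ordinals $\lambda$. Its \emph{factors} are the kernels of the maps $M_{\alpha+1}\to M_\alpha$. Let $\hF_i$ be the class of objects having a cofiltration with factors in $\{\Psi(j):j\le i\}$, and let $\hF=\hF_t$. By (P1), $\hF_i$ contains the products $\Psi(j)^I$ for $j\le i$, and it contains every object having a cofiltration with factors in $\hF_i$. In particular it is closed under extensions.

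An epimorphism $M\to X$ is \emph{$i$-admissible} if $X\in\F_i$ and its kernel is in $\hF_i$. We say \emph{admissible} when $i=t$. The first lemma is dual to cases of the lemmas of Hill and Eklof (see \cite{St}).

\begin{lemma}\label{hill}
Let $M\in\hF_i$.
\begin{itemize}
\item[(a)] Every morphism $f:M\to A$ with $A\in\A$ factors through an $i$-admissible epimorphism. Consequently $M$ is the inverse limit of its $i$-admissible quotients, and $\hF_i\cap\A=\F_i$.
\item[(b)] If $N\in\hA$ and $\Ext^1(N,\Psi(j))=0$ for all $j\le i$, then $\Ext^1(N,M)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on the length $\sigma$ of a cofiltration. If $\sigma$ is a limit ordinal, $f$ factors through some $M_\alpha$ with $\alpha<\sigma$ by (P2). The induction hypothesis then suffices, because $\Ker(M\to M_\alpha)\in\hF_i$.

Otherwise there is an exact sequence $0\to\Psi(j)\to M\to M'\to0$, where $M'$ has a shorter cofiltration. Write $M'=\varprojlim A_a$ with $A_a\in\A$. By (P2), for large $a$ the sequence is the pullback of compatible extensions $A'_a$ of $A_a$ by $\Psi(j)$. Then $M=\varprojlim A'_a$, so $f$ factors through some $A'_a$. By induction, $M'\to A_a$ factors through an $i$-admissible $M'\to X'$. Put $X=X'\times_{A_a}A'_a\in\F_i$. The map $M\to X$ is an epimorphism with the same kernel as $M'\to X'$, and $f$ factors through it.

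Applying this to direct sums, we see that the $i$-admissible quotients $X_a$ form a directed system. Moreover $\varinjlim\Hom(X_a,A)=\Hom(M,A)$ for all $A\in\A$, so $M=\varprojlim X_a$. If $M\in\A$, take $f=1_M$ to get $M\in\F_i$.

(b) Let $Y$ be an extension of $N$ by $M$, and $Y_\alpha$ its pushout along $M\to M_\alpha$. The identity $N\to Y_0=N$ lifts from $Y_\alpha$ to $Y_{\alpha+1}$ by hypothesis, and compatible lifts pass to limits. So $Y\to N$ splits.
\end{proof}

The next construction uses the universal extensions of \cite{DR} and \cite{AT1}, continued past infinitely many steps.

\begin{proposition}\label{Q}
For each $i$ there is an exact sequence
$$0\longrightarrow Z(i)\longrightarrow Q(i)\overset{\beta_i}{\longrightarrow}\Psi(i)\longrightarrow0$$
in $\hA$ with the following properties.
\begin{itemize}
\item[(a)] $Z(i)\in\hF_i$, and $Z(i)\in\hF_{i-1}$ if $i\in\St$.
\item[(b)] $\Ext^1(Q(i),M)=0$ for all $M\in\hF$.
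\item[(c)] $\Hom(Q(i),\Psi(i))=E_i\beta_i$, and $\Hom(Q(i),\Psi(j))=0$ for $j>i$.
\item[(d)] If $\varphi\in\End(Q(i))$ and $\beta_i\varphi=u\beta_i$ for a unit $u\in E_i$, then $\varphi$ is invertible. The ring $\End(Q(i))$ is local.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N\in\hA$. Since $E_j$ is local with nilpotent radical, there is a projective cover of $E_j$-modules $E_j^{(I)}\to\Ext^1(N,\Psi(j))$. Products being exact, there is an exact sequence
$$0\to\Psi(j)^I\to N'\to N\to0$$
whose connecting map, defined on $\Hom(\Psi(j)^I,\Psi(j))=E_j^{(I)}$, is this cover. We call $N'\to N$ a \emph{$j$-step}, and call it trivial if $I=\emptyset$. The long exact sequences give the following.
\begin{itemize}
\item The map $\Ext^1(N,\Psi(j))\to\Ext^1(N',\Psi(j))$ is zero.
\item If $j\in\Br$, the cover is bijective, so $\Hom(N,\Psi(j))=\Hom(N',\Psi(j))$.
\item If $j\in\St$, then $\Ext^1(N',\Psi(j))=0$, so further $j$-steps are trivial.
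\item For $l>j$, a $j$-step changes neither $\Hom(-,\Psi(l))$ nor $\Ext^1(-,\Psi(l))$.
\end{itemize}

Start with $N_0=\Psi(i)$, perform an infinite sequence of $i$-steps, and pass to the limit. Then do the same with $(i-1)$-steps, and so on down to $1$-steps. We get a system $(N_\alpha)_{\alpha\le\omega i}$, and we set $Q(i)=N_{\omega i}$. If $i\in\St$, all the $i$-steps are trivial. So (a) holds. By (P2) and the list above, (c) holds and $\Ext^1(Q(i),\Psi(j))=0$ for all $j$. Lemma \ref{hill} (b) now gives (b).

Put $L_\alpha=\Ker(Q(i)\to N_\alpha)$. We claim:
\begin{equation}\label{star}
\begin{gathered}
\text{if $N_{\alpha+1}\to N_\alpha$ is a $j$-step,}\\
\text{then every $g:L_\alpha\to\Psi(j)$ vanishes on $L_{\alpha+1}$.}
\end{gathered}
\end{equation}
Indeed, the class of $g$ in $\Ext^1(N_\alpha,\Psi(j))$ is also the class of some $g':L_\alpha\to\Psi(j)$ which factors through $L_\alpha/L_{\alpha+1}=\Psi(j)^I$. Hence $g-g'$ extends to $Q(i)$. By the list above, the steps after $N_{\alpha+1}$ do not change $\Hom(-,\Psi(j))$. So the extension vanishes on $L_{\alpha+1}$, which proves \eqref{star}.

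Let $\varphi$ be as in (d). We show by induction that it induces an automorphism $\varphi_\alpha$ of each $N_\alpha$. We have $\varphi_0=u$, and limit ordinals present no difficulty. Consider a $j$-step $N_{\alpha+1}\to N_\alpha$. By \eqref{star}, the composite of $\varphi:L_\alpha\to L_\alpha$ with $L_\alpha\to\Psi(j)^I$ vanishes on $L_{\alpha+1}$. So $\varphi$ induces endomorphisms $\varphi_{\alpha+1}$ of $N_{\alpha+1}$ and $\psi$ of $\Psi(j)^I$. The endomorphism $\Hom(\psi,\Psi(j))$ of $E_j^{(I)}$ lifts the automorphism $\Ext^1(\varphi_\alpha,\Psi(j))$ along a projective cover, so it is invertible. Since $\End(\Psi(j)^I)\simeq\End_{E_j}(E_j^{(I)})^{op}$, the map $\psi$ is invertible, and hence so is $\varphi_{\alpha+1}$.

Finally, by (c) the equation $\beta_i\varphi=u\beta_i$ defines a ring homomorphism $\varphi\mapsto u$ from $\End(Q(i))$ to $E_i$. We have shown that it reflects units, so $\End(Q(i))$ is local.
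\end{proof}

\begin{corollary}\label{cover}
For each $X\in\F_i$ there is an $i$-admissible epimorphism $Q'\to X$, where $Q'$ is a finite direct sum of objects $Q(j)$ with $j\le i$.
\end{corollary}

\begin{proof}
Use induction on the length of a $\Psi$-filtration and the horseshoe construction, which is available by Proposition \ref{Q} (b).
\end{proof}

We shall need to recognize the objects $Q(i)$.

\begin{lemma}\label{recognize}
Let $Q'\in\hA$ be an indecomposable inverse limit of objects of $\F(\Psi)$, with $\Ext^1(Q',\Psi(j))=0$ for all $j$. Assume that $\Hom(Q',\Psi(j))=0$ for $j>i$, and that $\Hom(Q',\Psi(i))$ is a free $E_i$-module with basis $\{\beta'\}$. Then $Q'\simeq Q(i)$.
\end{lemma}

\begin{proof}
Write $Q'=\varprojlim X_a$ and $W_j=\varprojlim\gr_jX_a$. By Lemma \ref{graded} and (P1), $Q'$ has a finite filtration with factors $W_1,\dots,W_t$, listed from the bottom.

Let $j\in\Br$. As $\W_j$ is a length category, $\Psi(j)$ remains simple in $\widehat\W_j$, and every non-zero object of $\widehat\W_j$ maps onto it. By (P3) and transfinite recursion, every object of $\widehat\W_j$ has a cofiltration with factors $\Psi(j)$. Now let $j\in\St$. Then $\Hom(W_j,\Psi(j))$ is a direct limit of free $E_j$-modules. So it is flat, and hence free because $E_j$ is local with nilpotent radical. A basis $I$ defines a morphism $W_j\to\Psi(j)^I$ which becomes bijective under $\Hom(-,\Psi(j))$, and is thus an isomorphism in $\widehat\W_j$.

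In both cases $W_j\in\hF_j$, and $W_j$ maps onto $\Psi(j)$ unless it is zero. Descending from $j=t$, we get $W_j=0$ for $j>i$. Also $\Hom(Q',\Psi(i))=\Hom(W_i,\Psi(i))$ by Lemma \ref{hill} (a). The map $W_i\to\Psi(i)$ induced by $\beta'$ is an isomorphism if $i\in\St$, and an epimorphism with kernel in $\widehat\W_i$ if $i\in\Br$. Hence $\beta'$ is admissible.

By Lemma \ref{hill} (b) there are morphisms $u:Q'\to Q(i)$ and $v:Q(i)\to Q'$ with $\beta_iu=\beta'$ and $\beta'v=\beta_i$. Then $uv$ is invertible by Proposition \ref{Q} (d). So $Q(i)$ is a direct summand of $Q'$.
\end{proof}

\section{The complete ring associated to a mixed system.}

Put $Q=\bigoplus_{i=1}^tQ(i)$, $\Gamma=\End(Q)^{op}$ and $F=\Hom(Q,-)$. Let $e_i\in\Gamma$ be the projection onto $Q(i)$, so that $FQ(i)=P(i)$ and $e_iFM=\Hom(Q(i),M)$.

For $M\in\hF$ we topologize $FM$ by taking as basic neighbourhoods of zero the kernels of the maps $Ff$, for all $f:M\to A$ with $A\in\A$. Morphisms in $\hF$ induce continuous maps. By Lemma \ref{hill} (a) and Proposition \ref{Q} (b), if $M\in\hF_i$ and $X_a$ runs through its $i$-admissible quotients, then
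\begin{equation}\label{limit}
FM=\varprojlim FX_a\quad\text{topologically, and each $FM\to FX_a$ is surjective.}
\end{equation}
The basic neighbourhoods in $\Gamma=FQ$ are exactly the annihilators of the elements $f\in FA$ with $A\in\A$. It follows that $\Gamma$ is a complete ring, and that each such $FA$ is a discrete module.

\begin{theorem}\label{main}
Let $\Psi$ be any mixed system in $\A$. With the above notation, the following hold.
\begin{itemize}
\item[(a)] $\Gamma$ is a complete basic semiperfect ring, whose indecomposable projective modules are the $P(i)=FQ(i)$.
\item[(b)] $F\Psi(i)\simeq\Xi(i)$ for all $i$. In particular, $F\Psi(i)\simeq\oD(i)$ for all $i$ if $\Psi$ is a proper pre-costratifying system.
\item[(c)] $F$ restricts to an exact equivalence $\F(\Psi)\to\F(\Xi)$, and it induces bijections $\Ext^1(X,Y)\to\Ext^1_{\Dis(\Gamma)}(FX,FY)$ for $X,Y\in\F(\Psi)$.
\item[(d)] $\Gamma$ is pro-stratified.
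\item[(e)] The Ext-projective objects of $\F(\Psi)$ are the objects of $\A\cap\add(Q)$.
\item[(f)] $\F(\Xi)$ generates $\Dis(\Gamma)$, and is closed under direct summands and kernels of epimorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{Q} (c) and (d), the $Q(i)$ are pairwise non-isomorphic and have local endomorphism rings.

(b) The functor $F$ is exact on short exact sequences in $\hF$. So Corollary \ref{cover} gives $FX=\Gamma\ep_lFX$ for $X\in\F_l$. By \eqref{limit}, $\Gamma\ep_lFM$ is then dense in $FM$ for every $M\in\hF_l$.

We have $F\Psi(i)\simeq P(i)/U$, where $U=FZ(i)$ is open, and hence closed, in $P(i)$. Therefore $U=\overline{\Gamma\ep_lU}$, with $l=i$ if $i\in\Br$ and $l=i-1$ if $i\in\St$. For $j<i$ we have $e_jF\Psi(i)=0$, so $e_jU=e_j\Gamma e_i=e_jJe_i$. This settles the case $i\in\St$. If $i\in\Br$, then $e_iU$ is the kernel of the homomorphism $\End(Q(i))\to E_i$, which reflects units and has a division ring as target. So $e_iU=e_iJe_i$ and $\ep_iU=\ep_iJe_i$, as required.

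(c) We adapt the arguments of \cite[Section 2]{MPV1}. For $M\in\hF$ and $Y\in\F(\Psi)$, let
$$\theta_{M,Y}:\Hom(M,Y)\to\Hom^{\rm cont}_\Gamma(FM,FY)$$
be induced by $F$. By (P2) and \eqref{limit}, it is the direct limit of the maps $\theta_{X_a,Y}$ over the admissible quotients of $M$. Those maps are injective by Corollary \ref{cover}, so $\theta_{M,Y}$ is always injective. It is clearly bijective for $M\in\add(Q)$.

Let $X\in\F(\Psi)$, and take a sequence $0\to K\overset{\kappa}{\to}Q'\overset{p}{\to}X\to0$ as in Corollary \ref{cover}. Given $h:FX\to FY$, write $h\circ Fp=Fg$. Then $F(g\kappa)=0$, so $g\kappa=0$ and $g=fp$ for some $f$. As $Fp$ is surjective, $h=Ff$. Thus $\theta_{X,Y}$ is bijective for all $X\in\F(\Psi)$. Passing to the limit, $\theta_{M,Y}$ is bijective for all $M\in\hF$.

Now let $0\to FY\to N\to FX\to0$ be exact in $\Dis(\Gamma)$. Lift $Fp$ to a map $FQ'\to N$, which is continuous because $N$ is discrete. It restricts to a continuous map $FK\to FY$, and this equals $Fg$ for some $g:K\to Y$. Let $Y'\in\F(\Psi)$ be the pushout of $\kappa$ along $g$. Both $FY'$ and $N$ are pushouts of $F\kappa$ along $Fg$, so they are equivalent extensions. Hence the map on $\Ext^1$ is surjective. It is injective because $F$ is fully faithful. By (b) and induction on the length of a filtration, the essential image of $\F(\Psi)$ is $\F(\Xi)$.

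(d) Apply (b) and (c), together with \eqref{limit} for $M=Q(i)$.

(e) If $X\in\F(\Psi)$ is Ext-projective, then $p:Q'\to X$ splits by Lemma \ref{hill} (b). Conversely, let $X\in\A$ be a direct summand of $Q^n$. The projection $Q^n\to X$ factors through an admissible quotient, so $X$ is a summand of an object of $\F(\Psi)$. Hence $X\in\F(\Psi)$, and it is Ext-projective.

(f) The first assertion follows from (d), and the second from (c) and Lemma \ref{graded}. Let $f:Y\to X$ be a morphism in $\F(\Psi)$ with $Ff$ surjective. Then $p=fg$ for some $g:Q'\to Y$. The induced map $K\to\Ker f$ factors through an admissible quotient $K\to K'$. Pushing out, we get an exact sequence $0\to K'\to X'\to X\to0$ in $\F(\Psi)$ whose epimorphism factors through $f$. So $X'\oplus\Ker f\simeq X'\times_XY$, which is an extension of $Y$ by $K'$. Therefore $\Ker f\in\F(\Psi)$, and $\Ker(Ff)=F(\Ker f)\in\F(\Xi)$.
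\end{proof}

When $\Psi$ belongs to a proper costratifying system, $Q$ is the given module and $\Gamma$ is discrete (see the proof of Theorem \ref{artin}). We then recover the equivalence and the stratification of \cite[Theorem 4.3]{MPV1}. The next result shows that mixed systems, up to exact equivalence of their filtered categories, correspond bijectively to pro-stratified rings.

\begin{theorem}\label{unique}
Let $\Gamma'$ be a pro-stratified ring, with idempotents $e'_i$ and modules $P'(i)$ and $\Xi'(i)$.
\begin{itemize}
\item[(a)] $\Xi'$ is a mixed system in $\Dis(\Gamma')$.
\item[(b)] If there is an exact equivalence $H:\F(\Psi)\to\F(\Xi')$ with $H\Psi(i)\simeq\Xi'(i)$ for all $i$, then there is an isomorphism of topological rings $\Gamma'\simeq\Gamma$ sending $e'_i$ to $e_i$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Write $\Xi'(i)=P'(i)/U_i$. For $i<j$ we have $e'_i\Xi'(j)=0$, so $\Hom(\Xi'(i),\Xi'(j))=0$. An extension of $\Xi'(i)$ by $\Xi'(j)$ in $\Dis(\Gamma')$ is a pushout along a continuous map $U_i\to\Xi'(j)$. By the definition of $U_i$, such a map is zero if $i<j$, and also if $i=j\in\St$.

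Next, $U_i$ is stable under right multiplication by $e'_i\Gamma'e'_i$. Hence $\End(\Xi'(i))=\Hom(P'(i),\Xi'(i))=e'_i\Xi'(i)$, and this is the opposite of a non-zero factor ring of $e'_i\Gamma'e'_i$. So it is local, and it is a division ring if $i\in\Br$. (To work in an essentially small category, one may bound the cardinality of the modules.)

(b) Put $Q'(i)=\varprojlim H^{-1}(P'(i)/U)\in\hA$, where $U$ runs through the base in Definition \ref{prostrat} (b). For $X\in\F(\Psi)$, (P2) gives
$$\Hom(Q'(i),X)=\varinjlim\Hom(P'(i)/U,HX)=e'_iHX,$$
naturally in $X$. Given a discrete extension $N$ of $P'(i)/U$ by $HX$, a lift $P'(i)\to N$ has open kernel. So the extension splits after pullback to some $P'(i)/V$. Hence $\Ext^1(Q'(i),X)=0$.

Let $Q'=\bigoplus Q'(i)$. The action of $\Gamma'$ on the functor $H\simeq\Hom(Q',-)$ defines a ring homomorphism $\Gamma'\to\End(Q')^{op}$. It is a topological isomorphism, because
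$$\Hom(Q'(i),Q'(j))=\varprojlim e'_i(P'(j)/U)=e'_i\Gamma'e'_j$$
by completeness. In particular, $\End(Q'(i))$ is local. By the proof of (a), $\Hom(Q'(i),\Psi(j))=e'_i\Xi'(j)$ is zero for $j>i$, and is free of rank one over $E_i$ for $j=i$. Lemma \ref{recognize} now gives $Q'(i)\simeq Q(i)$.
\end{proof}

\section{A standardly stratified ring without topology.}

In this section $k$ is any field, $D=\Hom_k(-,k)$, $\Lambda$ is a finite dimensional $k$-algebra, and $\Psi$ is a proper pre-costratifying system in $\modu(\Lambda)$. We realize $\F(\Psi)$ inside the category of all modules over a ring.

\begin{defin}\label{ringdef}
Let $R$ be a ring and $1=e_1+\dots+e_t$ a sum of orthogonal idempotents. Put $I_i=R\ep_iR$ and $R_i=R/I_{i-1}$. We call $R$ \emph{right standardly stratified} if, for all $i$, the ring $e_iR_ie_i$ is local and $I_i/I_{i-1}$ is a projective right $R_i$-module. Its \emph{proper standard modules} are
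$$\oD(i)=R_ie_i/R_ie_i\rad(e_iR_ie_i).$$
\end{defin}

For an artin algebra $R$, this is the usual description by ideals of the condition that $R^{op}$ be standardly stratified, and the $\oD(i)$ are the usual modules. We first describe the categories $\W_i$.

\begin{lemma}\label{strata}
For each $i$ there are a local $k$-algebra $B_i$, with radical $\m_i$ of finite codimension, and a $k$-algebra homomorphism $\rho_i:\Lambda\to M_{d_i}(B_i)$, such that $X\mapsto X^{d_i}$ is an equivalence from the finite dimensional $B_i$-modules to $\W_i$. The algebra $B_i$ is finite dimensional if and only if the objects of $\W_i$ have bounded Loewy length in $\W_i$.
\end{lemma}

\begin{proof}
Let $B_i$ be the ring given by Theorem \ref{main} for the system $\{\Psi(i)\}$, and write $\m=\m_i$. Its proper standard module is $B_i/\m$. So $B_i$ is an inverse limit of finite dimensional modules $B_i/U$, and $\W_i$ is equivalent to the category of finite dimensional discrete modules.

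Since $\Ext^1_\Lambda(\Psi(i),\Psi(i))$ is finite dimensional, so is $\m/\overline{\m^2}$. Choose $x_1,\dots,x_r\in\m$ spanning it. By Nakayama's lemma, $\sum B_ix_s$ is dense in $\m$. It is also closed, because finitely generated left ideals of a linearly compact algebra are closed. So $\m=\sum B_ix_s$. Then each $\m^n$ is a finitely generated left ideal of finite codimension, hence closed, hence open. Thus all finite dimensional $B_i$-modules are discrete, and $B_i=\varprojlim B_i/\m^n$. This also proves the last assertion.

Let $T_n\in\W_i$ correspond to $B_i/\m^n$. On finite dimensional $B_i/\m^n$-modules, the equivalence with values in $\W_i$ is $T_n\otimes_{B_i}-$. It is exact, so $T_n$ is a free right $B_i/\m^n$-module. Since $T_{n+1}/T_{n+1}\m^n=T_n$, these modules have the same rank $d_i$ and admit compatible bases. The actions of $\Lambda$ on them define $\rho_i$.
\end{proof}

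Put $B_0=\prod B_i$, with idempotents $e_i$. For a $B_0$-module $X$, let $GX=\bigoplus_i(e_iX)^{d_i}$. A linear map $h:GX\to GY$ is a block matrix with blocks $h_{ji}:(e_iX)^{d_i}\to(e_jY)^{d_j}$. A $\Lambda$-module structure on $GX$ is \emph{adapted} if each $\lambda\in\Lambda$ acts with blocks $\lambda_{ji}=0$ for $j>i$ and $\lambda_{ii}=\rho_i(\lambda)$.

Let $B$ be the $k$-algebra obtained from $B_0$ as follows. For $j<i$ and $\lambda$ in a basis of $\Lambda$, adjoin the entries of a $d_j\times d_i$ matrix $x_{ji}(\lambda)$, each entry $x$ satisfying $x=e_jxe_i$. Then impose the relations saying that the block triangular matrices with diagonal blocks $\rho_i(\lambda)$ and remaining blocks $x_{ji}(\lambda)$ define a unital representation of $\Lambda$.

By construction, $B$-module structures extending a $B_0$-module structure on $X$ correspond to adapted $\Lambda$-module structures on $GX$. A $B_0$-linear map $f$ is $B$-linear if and only if $Gf$ is $\Lambda$-linear. Sending the new generators to zero gives a retraction $B\to B_0$. Hence
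$$e_iBe_i=B_i,\qquad e_jBe_i=0\ \text{ for } j>i,$$
and each $\ep_iB$ is a two-sided ideal. The simple $B$-modules are the $S(i)=B_i/\m_i$, and $GS(i)\simeq\Psi(i)$.

For arbitrary $B$-modules $X$ and $Y$, let $\C(X,Y)$ consist of the $\Lambda$-linear maps $h:GX\to GY$ such that $h_{ji}=0$ for $j>i$ and $h_{ii}=f_i^{\oplus d_i}$ for $B_i$-linear maps $f_i$. These maps form a category $\C$. For $y\in Y$, let $r_y\in\C(B,Y)$ be the image under $G$ of the map $b\mapsto by$. Then $\C(B,Y)$ is a $B$-module via $b\cdot h=h\circ r_b$.

\begin{lemma}\label{bocs}
The following hold.
\begin{itemize}
\item[(a)] $G$ is an equivalence from the full subcategory of $\C$ formed by the finite dimensional modules to $\F(\Psi)$. Every short exact sequence in $\F(\Psi)$ is isomorphic to the image of a short exact sequence of $B$-modules.
\item[(b)] The map $\C(X,Y)\to\Hom_B(X,\C(B,Y))$ sending $h$ to $(x\mapsto h\circ r_x)$ is bijective.
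\item[(c)] Taking off-diagonal blocks gives an exact sequence of $B$-modules, natural for $B$-linear maps in $Y$,
$$0\to Y\overset{r}{\longrightarrow}\C(B,Y)\longrightarrow\bigoplus_{j<i}\Hom_k(e_iB,e_jY)^{d_id_j}\to0.$$
Its right-hand term is an injective $B$-module.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $X$ is finite dimensional, then $GX\in\F(\Psi)$ and $\gr_iGX=(e_iX)^{d_i}$. By Lemmas \ref{graded} and \ref{strata}, $\C(X,Y)=\Hom_\Lambda(GX,GY)$ for finite dimensional $X$ and $Y$. Given $M\in\F(\Psi)$, choose a vector space complement of each $M_{\le i-1}$ in $M_{\le i}$, and an isomorphism $\gr_iM\simeq X_i^{d_i}$. This exhibits $M$ as some $GX$.

Let $0\to M'\to M\to M''\to0$ be exact in $\F(\Psi)$. As the functors $\gr_i$ are exact, we can extend complements chosen in $M'$ to complements in $M$, and their images are complements in $M''$. Both maps are then block diagonal, so they come from $B$-linear maps.

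(b) This is clear when $X$ is free. The functor $G$ is exact, and for an epimorphism $\pi:X'\to X$ of $B$-modules, a $\Lambda$-linear map $h$ lies in $\C(X,Y)$ if and only if $h\circ G\pi\in\C(X',Y)$. So both sides turn a free presentation of $X$ into a left exact sequence, and (b) follows.

(c) The block diagonal elements of $\C(B,Y)$ come from $B$-linear maps, so they are the $r_y$. To prove surjectivity, let $\varphi:GB\to GY$ be any linear map with $\varphi_{ji}=0$ for $j\ge i$. Consider the linear automorphism $u(a,y)=(a,y+\varphi a)$ of $GB\oplus GY$. The new action $\lambda*v=u^{-1}\lambda uv$ is adapted, so it defines a $B$-module $N$ which equals $B\oplus Y$ over $B_0$. The maps in $0\to Y\to N\to B\to0$ are $B$-linear, so there is a $B$-linear section $(1,f):B\to N$. The map $u\circ G(1,f)$ is $\Lambda$-linear for the original action, and its second component is $Gf+\varphi$. This is an element of $\C(B,Y)$ with off-diagonal part $\varphi$.

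Finally, $\Hom_B(-,\Hom_k(e_iB,V))\simeq\Hom_k(e_i(-),V)$ is exact for any vector space $V$.
\end{proof}

Let $\C^{\rm f}(B,Y)$ consist of the maps in $\C(B,Y)$ whose off-diagonal blocks have \emph{finite rank} over $k$. This condition is preserved by composition, so
$$R=\C^{\rm f}(B,B)^{op}$$
is a $k$-algebra. It contains $B$ as a subalgebra via $b\mapsto r_b$.

\begin{theorem}\label{discrete}
Let $\Psi$ be any proper pre-costratifying system over a finite dimensional algebra. Then the following hold.
\begin{itemize}
\item[(a)] $R$ is right standardly stratified, and $e_iR_ie_i\simeq B_i$.
\item[(b)] $R$ is a projective right $B$-module, and $\oD(i)\simeq R\otimes_BS(i)$.
\item[(c)] There is an exact equivalence $\F(\Psi)\to\F({}_R\oD)$, with filtrations taken among all $R$-modules, which sends $\Psi(i)$ to $\oD(i)$ and is bijective on $\Ext^1$.
\item[(d)] $R$ is finite dimensional if and only if every $\W_i$ has bounded Loewy length.
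\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{bocs} (c), there is an isomorphism of $B$-bimodules
\begin{equation}\label{quot}
R/B\simeq\bigoplus_{j<l}\bigl(D(e_lB)\otimes_ke_jB\bigr)^{d_ld_j}.
\end{equation}
So $R/B$ and $R$ are projective right $B$-modules. For a $B$-module $Y$, consider the $R$-linear map $R\otimes_BY\to\C^{\rm f}(B,Y)$ given by $\gamma\otimes y\mapsto r_y\circ\gamma$. It is the identity on $Y$. Modulo $Y$, it identifies each $D(e_lB)\otimes_ke_jY$ with the space of finite rank maps $e_lB\to e_jY$. Therefore
\begin{equation}\label{induce}
R\otimes_BY\simeq\C^{\rm f}(B,Y).
\end{equation}

(a) and (b). Take $Y=\ep_iB$ in \eqref{induce}. It shows that $R\ep_iB\simeq R\otimes_B\ep_iB$ consists of the elements of $R$ with image in $G(\ep_iB)$. All elements of $R$ preserve $G(\ep_iB)$, so $R\ep_iB$ is a two-sided ideal. Hence it equals $I_i$, and $R_i=R\otimes_BB/\ep_{i-1}B$. In particular $R_ie_i=R\otimes_BB_i$, which is a projective right $B_i$-module.

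We have $e_iD(e_lB)=D(e_lBe_i)=0$ for $l>i$. So by \eqref{quot}, the right $B$-module $e_iR$ is the direct sum of $e_iB$ and copies of modules $e_jB$ with $j<i$. The latter are annihilated by the functor $-\otimes_BB/\ep_{i-1}B$. Thus $e_iR_i=e_iB$, and $e_iR_ie_i=B_i$ is local. Moreover
$$I_i/I_{i-1}=R\otimes_B(\ep_iB/\ep_{i-1}B)=(R\otimes_BB_i)\otimes_{B_i}e_iB=R_ie_i\otimes_{B_i}e_iR_i,$$
where the identification is given by multiplication. This is a projective right $R_i$-module. Finally, $\oD(i)=R_ie_i\otimes_{B_i}B_i/\m_i=R\otimes_BS(i)$.

(c) By Lemma \ref{bocs} (a), the rule $GY\mapsto\C(B,Y)$ defines a functor from $\F(\Psi)$ to $R$-modules. As $Y$ is finite dimensional, $\C(B,Y)=\C^{\rm f}(B,Y)\simeq R\otimes_BY$. So the functor sends $\Psi(i)$ to $\oD(i)$, and it is exact by Lemma \ref{bocs} (a). It is fully faithful, since the composite
$$\C(X,Y)\to\Hom_R(R\otimes_BX,\C(B,Y))\simeq\Hom_B(X,\C(B,Y))$$
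is the bijection of Lemma \ref{bocs} (b). By Lemma \ref{bocs} (c), the cokernel of $Y\to R\otimes_BY$ is injective. Hence the map
$$\Ext^1_B(X,Y)\to\Ext^1_B(X,R\otimes_BY)\simeq\Ext^1_R(R\otimes_BX,R\otimes_BY)$$
is surjective. So every extension between modules in the image comes from an extension in $\F(\Psi)$. We conclude as in Theorem \ref{main} (c).

(d) If all the $B_i$ are finite dimensional, so is $B$, because any product involving $t$ of the new generators vanishes. Then $R$ is finite dimensional by \eqref{quot}. The converse is clear, and Lemma \ref{strata} completes the proof.
\end{proof}

The same construction exhausts $\F(\Psi)$ by categories coming from finite dimensional algebras.

\begin{corollary}
Let $n\ge1$. The full subcategory of $\F(\Psi)$ formed by the modules $M$ such that each $\gr_iM$ has Loewy length at most $n$ in $\W_i$ is equivalent to $\F(\oD)$ over a finite dimensional right standardly stratified algebra.
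\end{corollary}

\begin{proof}
Replace each $B_i$ by $B_i/\m_i^n$. Lemma \ref{bocs} (a) then holds for this subcategory and for the short exact sequences with all three terms in it. The remaining arguments are unchanged.
\end{proof}

\section{Finiteness properties of the associated ring.}

We now locate the setting of \cite{MPV1} inside Theorem \ref{main}. The implication (c)$\Rightarrow$(a) below is close to the existence theorems of \cite{MPV2} and \cite{AT1}.

\begin{theorem}\label{artin}
Let $\Lambda$ be an artin algebra, $\Psi$ a proper pre-costratifying system in $\modu(\Lambda)$, and $\Gamma$ the associated complete ring. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Psi$ belongs to a proper costratifying system in $\modu(\Lambda)$.
\item[(b)] $\Gamma$ is an artin algebra.
\item[(c)] Every $\W_j$ has bounded Loewy length.
\item[(d)] $\F(\Psi)$ is covariantly finite in $\modu(\Lambda)$.
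\item[(e)] $\F(\Psi)$ is contravariantly finite in $\modu(\Lambda)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $Q'(i)$ be the given Ext-projective modules. The last paragraph of the proof of Lemma \ref{recognize} shows that $Q(i)\simeq Q'(i)$. So $\Gamma$ is an artin algebra with the discrete topology.

(b)$\Rightarrow$(c). A minimal open left ideal is zero, so $FK=0$ for the kernel $K$ of some admissible quotient of $Q$. By \eqref{limit} and Corollary \ref{cover}, $K=0$. Thus $Q\in\F(\Psi)$. By Corollary \ref{cover} and Lemma \ref{graded}, each object of $\W_j$ is then a quotient of some $(\gr_jQ)^n$.

(c)$\Rightarrow$(a). In the proof of Proposition \ref{Q}, suppose that the $j$-steps begin at $N_\alpha\in\modu(\Lambda)$. Then $N_{\alpha+n}\in\modu(\Lambda)$ for all $n$. By \eqref{star}, the subobjects $L_{\alpha+m}/L_{\alpha+n}$ form the radical series of $L_\alpha/L_{\alpha+n}$ in $\W_j$. So this object has Loewy length $n$ if the first $n$ steps are non-trivial. Hence some $j$-step is trivial, and then so are the later ones. By induction, $Q(i)\in\modu(\Lambda)$ and $Z(i)\in\F_i$.

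(c)$\Rightarrow$(d), (e). Applying the above to $\{\Psi(j)\}$, we get a projective generator $T$ of $\W_j$. Put $C=\End(T)^{op}$. The inclusion of $\W_j$ is then the exact functor $T\otimes_C-$ on $\modu(C)$. So $T$ is projective over $C$, and the inclusion has both adjoints. Hence $\W_j$ is functorially finite. If $\mathcal X$ and $\mathcal Y$ are covariantly finite in $\modu(\Lambda)$, so is the category of extensions of objects of $\mathcal Y$ by objects of $\mathcal X$, and the same holds for contravariant finiteness \cite{GT}. Now use Lemma \ref{graded}.

(d)$\Rightarrow$(a). Take $0\to\Omega\to P\to\Psi(i)\to0$ with $P$ projective, and push it out along a left $\F(\Psi)$-approximation of $\Omega$. This gives an admissible $\pi:Y\to\Psi(i)$ in $\F(\Psi)$ which factors through every admissible epimorphism onto $\Psi(i)$ in $\F(\Psi)$. Write $\beta_i=\pi u$.

Let $q:Q(i)\to X$ be obtained by pushout from an admissible quotient of $Z(i)$, and let $v:Y\to X$ lift $\pi$. Then $vu=q\varphi$ for some $\varphi\in\End(Q(i))$, and $\beta_i\varphi=\beta_i$. By Proposition \ref{Q} (d), $\varphi$ is invertible, so $v$ is surjective. Thus the admissible quotients of $Z(i)$ have bounded length, and $Z(i)\in\F_i$ by Lemma \ref{hill} (a).

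(e)$\Rightarrow$(c). The duals of the $\Psi(i)$, in reverse order, form a proper pre-costratifying system over $\Lambda^{op}$ satisfying (d). So they satisfy (c), and this condition is self-dual.
\end{proof}

For a single brick over an artin algebra, $\Gamma$ is pseudocompact, that is, an inverse limit of modules of finite length. This fails for two bricks.

\begin{example}\label{ex}
Let $\Lambda$ be the $k$-algebra with radical square zero and quiver
$$c\longrightarrow a\rightrightarrows b.$$
Let $U_n$ be the representation with $0$ at $c$ and $x^{-n}k[x]/k[x]$ at both $a$ and $b$, the parallel arrows acting as $1$ and $x$. Then $U_1\subset U_2\subset\cdots$ and $U_n/U_{n-1}\simeq U_1$. Let $\Psi(2)=U_1$, and let $\Psi(1)$ be the indecomposable projective module at $c$, which has $k$ at $c$ and at $a$, and $0$ at $b$. Then $\Psi$ is a proper pre-costratifying system.

The morphisms $U_n\to\Psi(1)$ are the linear forms on the space of $U_n$ at $a$. Also $\Ext^1_\Lambda(U_n,\Psi(1))=0$, because the syzygy of $U_n$ is concentrated at $b$. Hence $Q(1)=\Psi(1)$, $Q(2)$ is the limit of the $U_n$ along multiplication by $x$, and
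$$\Gamma\simeq\begin{pmatrix}k&0\\ k((x))/k[[x]]&k[[x]]\end{pmatrix}.$$
The proper standard module $\oD(1)=\Gamma e_1$ has infinite length.
\end{example}

No other choice of ring avoids this behaviour, whether or not the ring is stratified.

\begin{proposition}\label{nogo}
Let $\Psi$ be as in Example \ref{ex}. Let $H$ be an exact fully faithful functor from $\F(\Psi)$ to an abelian category, such that $H\Psi(2)$ is simple. Then $H\Psi(1)$ is not noetherian, and it has a simple subobject killed by every morphism to an object of finite length.

Consequently, $\Psi$ cannot be realized in this way as the family of proper standard modules over a left noetherian ring, nor over a pseudocompact ring.
\end{proposition}

\begin{proof}
The object $HU_n$ has length $n$, with all composition factors isomorphic to $HU_1$. Every morphism $U_1\to U_n$ is a scalar multiple of the inclusion, so the socle of $HU_n$ is $HU_1$.

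A linear form on $k[x,x^{-1}]/k[x]$ which does not vanish at $x^{-1}$ gives compatible morphisms $f_n:U_n\to\Psi(1)$ that are non-zero on $U_1$. Each $Hf_n$ is non-zero on the socle, so it is a monomorphism. Thus $H\Psi(1)$ contains the strictly ascending chain $HU_1\subset HU_2\subset\cdots$. A morphism from $H\Psi(1)$ which does not kill $HU_1$ is a monomorphism on every $HU_n$, so its target has infinite length.

For the last assertion, note that when $t=2$ the module $\oD(2)$ is simple and $\oD(1)$ is cyclic. Over a left noetherian ring $\oD(1)$ is noetherian. Over a pseudocompact ring it is an inverse limit of modules of finite length.
\end{proof}

\begin{remark}
The ring $\Gamma$ is semiperfect but carries a topology, while $R$ has no topology but is not claimed to be semiperfect. In Example \ref{ex}, $\Gamma$ is also right standardly stratified in the sense of Definition \ref{ringdef}. We have not been able to decide whether the ring in Theorem \ref{discrete} can always be chosen semiperfect.
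\end{remark}

\end{document}
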